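\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\F{\mathcal F}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\CP{\mathcal P}
\def\CT{\mathcal T}
\def\CE{\mathcal E}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\bF{\mathbf F}
\def\bA{\mathbf A}
\def\bV{\mathbf V}
\def\bD{\mathbf D}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title[The Kamae--Weiss theorem beyond amenability]{The Kamae--Weiss theorem beyond amenability: normality preservation characterizes exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamae and Weiss proved that selection along a set of integers of positive lower density preserves normality exactly when the set is deterministic. Bergelson, Downarowicz and Vandehey extended this to F\o lner sequences in amenable groups and semigroups. We show that neither amenability nor the F\o lner condition is needed. For an arbitrary sequence of finite subsets of a countable group $G$, with sizes tending to infinity, we define normality, entropy and determinism. We prove that preservation of normality along all subsequences, entropy zero and determinism are equivalent whenever $G$ is exact. This covers free, hyperbolic and linear groups. For balls in a non-amenable exact group the theorem holds with the usual generic points and without passing to subsequences. Conversely, every non-exact group contains a set which, along a suitable sequence, is both normal and deterministic. Thus the Kamae--Weiss theorem characterizes exactness.
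\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find the class of groups in which the Kamae--Weiss theorem is true.

Wall \cite{Wa} proved that a normal sequence stays normal when it is read along an arithmetic progression. Furstenberg \cite{Fu} traced this to the disjointness of Bernoulli systems from systems of entropy zero. Weiss \cite{We} and Kamae \cite{Ka} then found all the sets which may replace the progression:

\smallskip
\emph{A set $A\subset\N$ of positive lower density preserves normality if and only if it is deterministic, that is, every invariant measure quasi-generated by $\one_A$ has entropy zero.}
\smallskip

Rauzy \cite{Ra} obtained a parallel theorem for addition; see \cite{BD,Ma} for recent work on such operations, and \cite{DW,Dow} for developments of Kamae's method. Bergelson, Downarowicz and Vandehey \cite{BDV} proved the Kamae--Weiss theorem for F\o lner sequences in countable cancellative amenable semigroups, and characterized determinism by low complexity.

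Amenability looks essential here. Without F\o lner sets, the empirical measures of a point need not accumulate on invariant measures. Moreover, factor maps between actions of a non-amenable group can increase entropy \cite{OW}, and a Bernoulli shift can be a factor of a system of entropy zero \cite{Bo1}.

It turns out that the dividing line lies elsewhere. Normality only involves finite subsets of the group, and what matters is whether these can be cut into bounded pieces with small loss. This is possible precisely in the \emph{exact} groups, also known as groups with Yu's property A. They include all amenable groups, all hyperbolic groups \cite{Ad} and all countable linear groups \cite{GHW}. Non-exact groups were constructed by Gromov \cite{Gr} and Osajda \cite{Os}.

Let $\F=(F_n)$ be \emph{any} sequence of finite subsets of a countable group $G$ with $|F_n|\to\infty$. We call a configuration $\F$-normal if every block occurs inside $F_n$ the expected number of times, up to $o(|F_n|)$. We call a set $\F$-deterministic if, inside $F_n$, it can be recovered by a local rule from a labeling of arbitrarily small entropy. For F\o lner sequences these notions are equivalent to those of \cite{BDV}. Our results are as follows.

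\medskip
$\bullet$ In every countable group and for every $\F$, a set which preserves normality along all subsequences of $\F$ has entropy zero and is deterministic. If $\F$ is hyperfinite, in particular if $G$ is exact, then these three properties are equivalent. They are also equivalent to preservation of normality under addition (Theorem \ref{main}).

$\bullet$ If $\F$ is not hyperfinite, the equivalence fails along a subsequence of $\F$. Consequently the Kamae--Weiss theorem holds for all sequences in $G$ if and only if $G$ is exact. This happens if and only if no set is both normal and deterministic (Theorems \ref{fail} and \ref{exact}).

$\bullet$ For balls in a finitely generated non-amenable exact group, our normal points are exactly the generic points of the Bernoulli measure, and no subsequences are needed (Theorem \ref{balls}). As an example, the preimage of an \emph{arbitrary} subset of $\Z^d$ under a homomorphism from a non-abelian free group preserves normality.
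\medskip

The proofs do not use the tiling theory on which \cite{BDV} is based, but they borrow several other ideas. The coupling in subsection \ref{kamae} is that of Kamae \cite{Ka} (see also \cite[Section 5.1]{BDV}), with the past replaced by Kieffer's random past \cite{Ki}. Our determinism is a finitary form of vanishing outer Rokhlin entropy, and subsection \ref{sample} follows Seward's use of percolation to bound that entropy \cite{Se}. The counterexample is modeled on Bowen's tower of Bernoulli shifts \cite{Bo1}. Each storey uses the Ornstein--Weiss map \cite{OW} on a random forest, which is found with the help of a small spectral radius, in the spirit of \cite{PS,GL}. The use of amenable structures to study averages over balls goes back to Bowen and Nevo \cite{BN}; see \cite{NP} for entropy theory in that setting.

\section{Preliminaries}

\subsection{Labelings and local functions}\label{lab}
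Throughout, $G$ is an infinite countable group with unit $e$. An \emph{averaging sequence} is a sequence $\F=(F_n)$ of nonempty finite subsets of $G$ with $|F_n|\to\infty$. The lower $\F$-density of $A\subset G$ is $\liminf|A\cap F_n|/|F_n|$. The \emph{$K$-core} of a set $F$ is $F_K=\{g:Kg\subset F\}$. We fix an alphabet $\Lambda=\{0,1,\dots,|\Lambda|-1\}$ with $|\Lambda|\ge2$, and denote by $\lambda$ the uniform Bernoulli measure on $\Lambda^G$. The shift is $(gx)(h)=x(hg)$. Logarithms are natural, $H$ is Shannon entropy, and $H(s)$ means $H(s,1-s)$.

A \emph{labeling} of $\F$ is a sequence $a=(a_n)$ of maps from $F_n$ to a fixed finite set. Functions on $G$ and subsets of $G$ give labelings by restriction. We extend $a_n$ to $G$ by a new symbol $\circ$. For finite $K\subset G$, the \emph{$K$-view} of $a_n$ at $g\in F_n$ is the block $(ga_n)|_K$. Note that it also shows the shape of $F_n$ near $g$. A \emph{local function} of $a$ is a labeling of the form $g\mapsto\Phi((ga_n)|_K)$, with $K$ and $\Phi$ fixed.

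A labeling can be \emph{glued} into one function on $G$. Pass to a subsequence with $\sum_{i<k}|F_{n_i}|=o(|F_{n_k}|)$, and put $a(g)=a_{n_k}(g)$ for the least $k$ with $g\in F_{n_k}$. This alters $a_{n_k}$ at $o(|F_{n_k}|)$ points, which affects none of the notions below.

Let $L\ni e$ be finite. An \emph{$L$-test} is a function $f:\Lambda^G\to[-1,1]$ which depends only on the coordinates in $L$ and has $\int f\,d\lambda=0$. For finite $E\subset G$, numbers $c_g\in[-1,1]$ and $\theta>0$, we have
\begin{equation}\label{hoef}
\int\exp\Bigl(\theta\sum_{g\in E}c_gf(gx)\Bigr)d\lambda(x)\le\exp\bigl(\tfrac12|L|^2\theta^2|E|\bigr).
\end{equation}
Indeed, $E$ splits into $|L|^2$ classes within each of which the sets $Lg$ are disjoint. Now apply H\"older's inequality to the classes and Hoeffding's lemma within each class.

\subsection{Hyperfinite sequences and exact groups}
The letter $S$ always denotes a nonempty finite symmetric subset of $G\setminus\{e\}$. The \emph{$S$-graph} on $F\subset G$ joins $g$ to $sg$ whenever $s\in S$ and both points lie in $F$.

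\begin{defn}[cf.\ \cite{El1}]
The sequence $\F$ is \emph{hyperfinite} if for all $S$ and $\delta>0$ there is $r$ with the following property. For all large $n$, the $S$-graph on $F_n$ has a partition into connected \emph{tiles} of size at most $r$, with at most $\delta|F_n|$ edges between different tiles.

A sequence $(V_n)$ of nonempty finite subsets of $G$ is a \emph{local expander} if there are $S$, $\kappa>0$ and $r_n\to\infty$ such that every $E\subset V_n$ with $|E|\le r_n$ is joined to $V_n\setminus E$ by at least $\kappa|E|$ edges.
\end{defn}

A local expander is an averaging sequence, since $|V_n|>r_n$. The following theorem is all we need to know about exactness.

\begin{thm}[\cite{BNSWW,El2}]\label{ula}
A countable group is exact if and only if it contains no local expander.
\end{thm}

In more detail, $G$ is exact if and only if the Cayley graphs of its finitely generated subgroups have property A (see \cite{Oz} and \cite[Chapter 5]{BO}). The absence of local expanders in such a graph is called uniform local amenability. It follows from property A by \cite{BNSWW}, and implies it by \cite{El2}.

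\begin{lem}\label{dich}
If $\F$ is not hyperfinite, then along a subsequence there is a local expander $V_n\subset F_n$ with $\inf|V_n|/|F_n|>0$. In particular, every averaging sequence in an exact group is hyperfinite.
\end{lem}

\begin{proof}
Take $S,\delta$ such that for every $r$ there are infinitely many $n$ for which the required partition does not exist. Fix such $r$ and $n$. As long as possible, remove from $F_n$ a nonempty set $E$ with $|E|\le r$ which is joined to the remaining points by fewer than $\frac\delta2|E|$ edges. Let $V$ be what is left. It satisfies the expansion condition with $r$ and $\kappa=\delta/2$. Deleting the edges just counted and all edges inside $V$ leaves components of size at most $r$. Hence $\frac\delta2|F_n|+\frac12|S||V|>\delta|F_n|$, that is, $|V|>\delta|F_n|/|S|$. Now let $r\to\infty$.
\end{proof}

\subsection{Limits and mass transport}
Let $a$ be a labeling and let $g$ be uniformly distributed on $F_n$. If the law of $ga_n$ converges weakly* to that of a random configuration $\omega$, we say that $a$ \emph{converges} to $\omega$. We write $\omega=(\bF,\mathbf a)$, where $\bF\ni e$ is the set of positions not carrying $\circ$, and $\mathbf a$ is the labeling of $\bF$. Limits along subsequences are called \emph{limits of $a$}. By compactness every subsequence has a convergent subsequence.

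For $h\in G$ and bounded measurable $\varphi$ we have
\begin{equation}\label{uni}
\E\bigl[\one_{\{h\in\bF\}}\varphi(h\omega)\bigr]=\E\bigl[\one_{\{h^{-1}\in\bF\}}\varphi(\omega)\bigr],
\end{equation}
because this is true for each $n$. A random labeled set satisfying \eqref{uni} is called \emph{unimodular} \cite{AL}. Summing over $h$ gives the \emph{mass transport principle}: if the points of $\bF$ send mass to each other by a shift-equivariant rule, then $e$ sends and receives the same expected amount.

An event is \emph{invariant} if it is unchanged on replacing $\omega$ by $h\omega$ for $h\in\bF$. Unimodularity survives conditioning on an invariant event. It also survives adding a family $U=(U_g)_{g\in G}$ of i.i.d.\ labels independent of $\omega$. A \emph{factor} of $\omega$ is a labeling of $\bF$ of the form $g\mapsto\varphi(g\omega)$, with $\varphi$ measurable.

\begin{lem}\label{real}
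Suppose that $a$ converges to $(\bF,\mathbf a)$. Let $U$ be i.i.d.\ labels, and let $\mathbf b$ be a finite-valued factor of $(\bF,\mathbf a,U)$. Then there is a labeling $b$ such that $(a,b)$ converges to $(\bF,\mathbf a,\mathbf b)$.
\end{lem}

\begin{proof}
Suppose first that the function $\varphi$ defining $\mathbf b$ depends on finitely many coordinates. Apply it to $a_n$ and to i.i.d.\ labels. The expected frequency of each view converges to the right value, and its variance is $O(1/|F_n|)$. So suitable outcomes $b_n$ can be chosen. In general, $\varphi$ agrees with such a function outside an event of arbitrarily small probability $\eps$. By \eqref{uni}, the $K$-views of the two factors then differ with probability at most $|K|\eps$. A diagonal argument finishes the proof.
\end{proof}

\section{Normality-preserving sets and determinism}

\subsection{Normality}
\begin{defn}\label{normal}
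A labeling $x$ with values in $\Lambda$ is \emph{$\F$-normal} if for every finite $L\ni e$ and every block $C\in\Lambda^L$,
\[
\bigl|\{g\in(F_n)_L:(gx_n)|_L=C\}\bigr|=|\Lambda|^{-|L|}\,|(F_n)_L|+o(|F_n|).
\]
Equivalently, $\sum_{g\in(F_n)_L}f(gx_n)=o(|F_n|)$ for every $L$-test $f$. A set is $\F$-normal if its indicator is, with $\Lambda=\{0,1\}$.
\end{defn}

For a F\o lner sequence the core $(F_n)_L$ is almost all of $F_n$. So in that case an element of $\Lambda^G$ is $\F$-normal exactly when it is $\F$-generic for $\lambda$, as in \cite{BDV}.

\begin{lem}\label{loc}
A labeling $x$ is $\F$-normal if and only if for every finite $K$ and every real function $\Phi$,
\[
\sum_{g\in F_n}\Phi((gx_n)|_K)=\E\sum_{g\in F_n}\Phi((g\xi_n)|_K)+o(|F_n|),
\]
where $\xi_n$ is uniformly distributed on $\Lambda^{F_n}$. In particular, $x$ is $\F$-normal if it converges to $(\bF,\mathbf x)$, where $\mathbf x$ is i.i.d.\ uniform given $\bF$.
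\end{lem}

\begin{proof}
Definition \ref{normal} is the case where $\Phi$ indicates the occurrence of a block over $\Lambda$ whose domain contains $e$. Every $\Phi$ is a linear combination of such indicators, since $\one_{\{x_n(hg)=\circ\}}=1-\sum_{c\in\Lambda}\one_{\{x_n(hg)=c\}}$.
\end{proof}

\begin{defn}\label{along}
Let $A\subset G$. An element $x\in\Lambda^G$ is \emph{block-$\F$-normal along $A$} if for every finite $L\ni e$ and every $L$-test $f$,
\[
\sum_{g\in(A\cap F_n)_L}f(gx)=o(|F_n|).
\]
It is \emph{simply $\F$-normal along $A$} if this holds for $L=\{e\}$. The set $A$ \emph{preserves} block (respectively, simple) normality if for every subsequence $\F'$ of $\F$, every $\F'$-normal $x\in\Lambda^G$ is block- (respectively, simply) $\F'$-normal along $A$.
\end{defn}

When $A$ has positive lower density, block-normality along $A$ is just normality with respect to the averaging sequence $(A\cap F_n)$.

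\begin{rem}
Subsequences cannot be left out for general $\F$. If one interlaces the sets $F_n$ with the sets $A\cap F_n$, then normality along $A$ becomes part of normality, whatever $A$ is. For F\o lner sequences and sets of positive lower density they can be left out, by \cite[Theorem 5.1]{BDV}. We show the same for balls in Section \ref{sballs}.
\end{rem}

\subsection{Determinism and entropy}
For a finite-valued map $z_n$ on $F_n$, let $H(z_n)$ be the entropy of the vector of frequencies of its symbols.

\begin{defn}\label{det}
A labeling $a$ is \emph{$\F$-deterministic} if for every $\eps>0$ there are a finite set $K\subset G$ and a finite alphabet $Z$ with the following property. For all large $n$ there are $z_n:F_n\to Z$ and a map $\Phi_n$ such that $H(z_n)\le\eps$ and
\[
a_n(g)=\Phi_n((gz_n)|_K)\quad\text{for all but at most $\eps|F_n|$ points }g\in F_n.
\]
A set is $\F$-deterministic if its indicator is.
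\end{defn}

Determinism passes to subsequences. It passes to pairs of deterministic labelings, because entropy is subadditive. It passes to local functions, because a $K'$-view is decoded wrongly at no more than $|K'|\eps|F_n|$ points.

\begin{defn}\label{ent}
Let $(\bF,\bA)$ be a limit of $\one_A$, where $\bA\subset\bF$ is the set of points labeled $1$. Let $U$ be i.i.d.\ labels, uniform on $[0,1]$. The \emph{past} $\CP$ is the $\sigma$-algebra generated by $\bF$, $U$ and the set $\{h\in\bA:U_h<U_e\}$. Put $q=\P(e\in\bA\mid\CP)$. The \emph{entropy} of $(\bF,\bA)$ is $\E\,H(q)$.
\end{defn}

If $\F$ is a F\o lner sequence, then $\bF=G$ and the law of $\bA$ is an invariant measure quasi-generated by $\one_A$. By Kieffer's formula \cite{Ki}, $\E\,H(q)$ is its Kolmogorov--Sinai entropy. So in that case condition (4) below is the definition of determinism used in \cite{BDV}.

\section{First main result: determinism = normality preservation}

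\begin{thm}\label{main}
Let $\F$ be an averaging sequence in a countable group $G$, and let $A\subset G$. Consider the following conditions:
\begin{enumerate}
\item $A$ preserves block normality;
\item for every subsequence $\F'$ of $\F$ and every $\F'$-normal $x\in\Lambda^G$, the element $x+\one_A \pmod{|\Lambda|}$ is $\F'$-normal;
\item $A$ preserves simple normality;
\item every limit of $\one_A$ has entropy zero;
\item $A$ is $\F$-deterministic.
\end{enumerate}
Each of \textup{(1)} and \textup{(2)} implies \textup{(3)}, and $(3)\Rightarrow(4)\Rightarrow(5)$. If $\F$ is hyperfinite, in particular if $G$ is exact, then all five conditions are equivalent.
\end{thm}

The proof has three steps, which are put together in subsection \ref{wrap}. Only the third uses hyperfiniteness.

\subsection{A normal labeling correlated with a set of positive entropy}\label{kamae}

\begin{prop}\label{couple}
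Suppose that $\one_A$ converges to a limit of positive entropy. Then there is an $\F$-normal labeling $x$ such that
\[
\lim_{n\to\infty}\frac{|\{g\in A\cap F_n:x_n(g)=0\}|-|A\cap F_n|/|\Lambda|}{|F_n|}>0.
\]
\end{prop}

\begin{proof}
Let $\omega=(\bF,\bA,U)$ be as in Definition \ref{ent}. For $g\in\bF$ put $q_g=q(g\omega)$, and let $\CP_g$ be generated by $\bF$, $U$ and $\{h\in\bA:U_h<U_g\}$. By \eqref{uni}, the shift by $g$ carries the measure on $\{g\in\bF\}$ to the measure on $\{g^{-1}\in\bF\}$, and it carries $\CP_g$ to $\CP$. Both events depend only on $\bF$. Hence $q_g=\P(g\in\bA\mid\CP_g)$ on $\{g\in\bF\}$.

Take a second independent family $U'$ of i.i.d.\ uniform labels, and put
\[
R_g=\begin{cases}q_gU'_g,&g\in\bA,\\ q_g+(1-q_g)U'_g,&g\in\bF\setminus\bA.\end{cases}
\]
Given $\CP_g$ and $(U'_h)_{h\ne g}$, the variable $R_g$ is uniform on $[0,1]$. The same data determine $R_h$ whenever $U_h<U_g$. Order a finite subset of $\bF$ by the labels $U$ and use induction. It follows that, given $\bF$ and $U$, the variables $R_g$ are i.i.d.\ uniform.

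So $\mathbf x(g)=\lfloor|\Lambda|R_g\rfloor$ is a factor of $(\bF,\bA,U,U')$ which is i.i.d.\ uniform on $\Lambda$ given $\bF$. Moreover,
\[
\P(e\in\bA,\ \mathbf x(e)=0)-\frac{\P(e\in\bA)}{|\Lambda|}=\E\Bigl[\min\Bigl(q,\frac1{|\Lambda|}\Bigr)-\frac q{|\Lambda|}\Bigr].
\]
The integrand is nonnegative, and it is positive when $0<q<1$. That event has positive probability by assumption. Lemmas \ref{real} and \ref{loc} now give $x$.
\end{proof}

\subsection{Recovering a set from a sparse sample}\label{sample}

\begin{prop}\label{zero}
If every limit of $\one_A$ has entropy zero, then $A$ is $\F$-deterministic.
\end{prop}

\begin{proof}
Suppose not, and let finite sets $K_k$ increase to $G$. There are $\eps>0$ and a subsequence $(n_k)$ such that the requirement of Definition \ref{det} fails at $n_k$ for $K=K_k$ and $Z=\{0,1,*\}$. We may assume that $\one_A$ converges to $(\bF,\bA)$ along $(n_k)$.

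Choose $s>0$ with $H(s)+s\log2<\eps$. For $g\in\bF$ let $\mathbf z(g)=\one_\bA(g)$ if $U_g<s$, and $\mathbf z(g)=*$ otherwise. Then $\mathbf z(e)$ has entropy less than $\eps$. We claim that $\one_\bA(e)$ is almost surely a function of $(\bF,\mathbf z)$.

Let $\mathbf z'$ be $\mathbf z$ with the label at $e$ omitted. Let $\tilde U_g$ equal $U_g/s$ if $U_g<s$, and $(U_g-s)/(1-s)$ otherwise. Since the entropy is zero, $\one_\bA(e)$ is $\CP$-measurable. On the event $\{U_e<s\}$, the data generating $\CP$ can be computed from $(\bF,\mathbf z',\tilde U)$. So on this event $\one_\bA(e)=\Psi(\bF,\mathbf z',\tilde U)$ for some measurable $\Psi$. The event is independent of $(\bF,\bA,\mathbf z',\tilde U)$, so the equality holds almost surely. Finally, $\tilde U$ is independent of $(\bF,\bA,\mathbf z')$, and by Fubini's theorem we may fix its value. This proves the claim.

Thus $\one_\bA(e)$ agrees, with probability greater than $1-\eps$, with a function of the $K$-view of $\mathbf z$ for some finite $K$. By Lemma \ref{real} there is a labeling $z$ such that $(\one_A,z)$ converges to $(\bF,\bA,\mathbf z)$ along $(n_k)$. For large $k$ we have $K\subset K_k$, and $z_{n_k}$ meets the requirement. This is a contradiction.
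\end{proof}

\subsection{Independence of normal and deterministic labelings}
The next proposition replaces Furstenberg's disjointness theorem. The difficulty is that a normal labeling may be correlated with the tiling we choose, and that the tiles may be small. We therefore test it against all possible tiles at once, with weights coming from percolation.

\begin{prop}\label{indep}
Let $\F$ be hyperfinite. Let $x$ be an $\F$-normal labeling, and let $a$ be an $\F$-deterministic labeling with values in $[-1,1]$. Then for every $L$-test $f$,
\begin{equation}\label{corr}
\sum_{g\in(F_n)_L}a_n(g)f(gx_n)=o(|F_n|).
\end{equation}
\end{prop}

\begin{proof}
Fix $\eps>0$ and take $K,Z,z_n,\Phi_n$ from Definition \ref{det}, with $|\Phi_n|\le1$. Every subsequence has a further one along which $\Phi_n=\Phi$ is constant and the frequency vectors of $z_n$ converge. It suffices to bound \eqref{corr} along such a subsequence. Perturbing the limit vector, we get a strictly positive probability vector $p$ on $Z$ such that, for large $n$,
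\begin{equation}\label{cross}
-\sum_{g\in F_n}\log p(z_n(g))\le2\eps|F_n|.
\end{equation}
Choose $S$ with $K\cup L\subset S\cup\{e\}$. Choose $\eta\in(0,\frac12)$ with $\eta|S|\le\eps$, and then $\delta>0$ with $\delta(1+\log\frac1\eta)\le\eps$. Let $r$ and the partitions $\CT_n$ of $F_n$ be given by hyperfiniteness for $S$ and $\delta$.

Let $T$ be any connected subset of the $S$-graph on $F_n$ with $|T|\le r$. Denote by $i(T)$ the number of edges inside $T$, and by $\partial(T)$ the number of edges from $T$ to $F_n\setminus T$. Put
\[
w(T)=(1-\eta)^{i(T)}\eta^{\partial(T)}.
\]
If each edge is deleted independently with probability $\eta$, then $T$ becomes a component with probability at least $w(T)$. Each deletion creates at most one new component, and initially there are at most $|\CT_n|$ components. Therefore, summing over all such $T$,
\begin{equation}\label{wsum}
\sum_Tw(T)\le|\CT_n|+\eps|F_n|.
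\end{equation}

Let $T^\circ$ consist of those $g\in T\cap(F_n)_L$ which have no neighbor in $F_n\setminus T$. For such $g$, the $K$-view at $g$ of a map $F_n\to Z$ depends only on its restriction $\zeta\in Z^T$. Write $\Phi_g(\zeta)$ for the value of $\Phi$ on this view. With $\theta=\sqrt\eps$, define
\begin{align*}
Y_T(\zeta,x_n)&=\sum_{g\in T^\circ}\Phi_g(\zeta)f(gx_n),\\
M_T(x_n)&=w(T)\sum_{\zeta\in Z^T}\Bigl(\prod_{g\in T}p(\zeta(g))\Bigr)\exp\bigl(\theta Y_T(\zeta,x_n)-\tfrac12|L|^2\theta^2|T|\bigr).
\end{align*}
By \eqref{hoef}, $\E M_T(\xi_n)\le w(T)$ when $\xi_n$ is uniformly random. The map $g\mapsto\sum_{T\ni g}M_T(x_n)/|T|$ is a local function of $x$. So Lemma \ref{loc} and \eqref{wsum} give
\[
\sum_TM_T(x_n)\le|\CT_n|+\eps|F_n|+o(|F_n|).
\]
We keep only the tiles of $\CT_n$ and use $\log t\le t-1$. This yields
\begin{equation}\label{upper}
\sum_{T\in\CT_n}\log M_T(x_n)\le\eps|F_n|+o(|F_n|).
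\end{equation}

Now bound each $M_T$ from below by its term with $\zeta=z_n|_T$. We have
\[
-\sum_{T\in\CT_n}\log w(T)\le\eta|S||F_n|+2\delta|F_n|\log\tfrac1\eta\le3\eps|F_n|.
\]
Together with \eqref{cross} and \eqref{upper}, this gives
\[
\sum_{T\in\CT_n}Y_T(z_n|_T,x_n)\le\bigl(6+\tfrac12|L|^2\bigr)\sqrt\eps\,|F_n|+o(|F_n|).
\]
The left side differs from the sum in \eqref{corr} by at most $(2\eps+2\delta)|F_n|$. The two terms account for decoding errors and for endpoints of edges between tiles. The same argument applies to $-f$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of the first main result}\label{wrap}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(3) is immediate.

(2)$\Rightarrow$(3): Let $N_c$ be the number of $g\in A\cap F_n$ with $x(g)=c$. Adding $\one_A$ changes the number of occurrences of $c$ in $F_n$ by $N_{c-1}-N_c$. If both $x$ and $x+\one_A$ are normal, all these differences are $o(|F_n|)$. This is simple normality along $A$.

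(3)$\Rightarrow$(4): If some limit has positive entropy, apply Proposition \ref{couple} along the corresponding subsequence. Gluing the resulting labeling as in subsection \ref{lab} gives an element of $\Lambda^G$ which violates (3).

(4)$\Rightarrow$(5) is Proposition \ref{zero}.

Now let $\F$ be hyperfinite and assume (5). Both properties pass to subsequences. The indicator of $(A\cap F_n)_L$ is a local function of $\one_A$, so Proposition \ref{indep} gives (1). To get (2), divide the points $g\in(F_n)_L$ into classes according to the $L$-view of $\one_A$. The indicator of each class is deterministic. On each class, $f(g(x+\one_A))=f'(gx)$ for a fixed $L$-test $f'$. So Proposition \ref{indep} applies again. The statement about exact groups follows from Lemma \ref{dich}.
\end{proof}

\section{Second main result: exactness is necessary}

\begin{thm}\label{fail}
Suppose that $\F$ is not hyperfinite. Then there are a subsequence $\F'$, an $\F'$-deterministic set $A$ of positive lower $\F'$-density, and an $\F'$-normal element $x\in\Lambda^G$ which vanishes on $A$. If $\F$ is a local expander, the same holds with $A=\{g:x(g)=0\}$.
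\end{thm}

Thus the five conditions of Theorem \ref{main} are equivalent, for all sets and along all subsequences of $\F$, if and only if $\F$ is hyperfinite. For groups this gives the following.

\begin{thm}\label{exact}
For an infinite countable group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is exact;
\item[(b)] for every averaging sequence $\F$, every alphabet and every $A\subset G$, the five conditions of Theorem \ref{main} are equivalent;
\item[(c)] there is no averaging sequence $\F$ for which some subset of $G$ is both $\F$-normal and $\F$-deterministic.
\end{enumerate}
\end{thm}

We first find random walks with small spectral radius on a limit of $\F$. We then use them to produce i.i.d.\ symbols from a source of much smaller entropy, and we iterate this.

\subsection{Kernels of small norm}
For a unimodular set $\bF$, let $\I$ be the $\sigma$-algebra of invariant events which depend only on $\bF$.

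\begin{defn}\label{spread}
A unimodular set $\bF$ is \emph{spreading} if it is almost surely infinite and there are $S$, $c\in(0,1]$, $\rho\in(0,1)$ and kernels $P_\ell$ $(\ell\in\N)$ on $\bF$, depending measurably and equivariantly on $\bF$, such that almost surely:
\begin{itemize}
\item $P_\ell$ is nonnegative and symmetric, with row sums at most $1$;
\item $P_\ell(g,h)=0$ unless $h\in(S\cup\{e\})^\ell g$;
\item $\|P_\ell\|\le\rho^\ell$ as an operator on $\ell^2(\bF)$;
\item $\E\bigl[\sum_hP_\ell(e,h)\bigm|\I\bigr]\ge c$.
\end{itemize}
\end{defn}

\begin{lem}\label{kern}
If $\F$ is not hyperfinite, it has a limit $\bF$ and an event $\Omega\in\I$ of positive probability such that $\bF$ conditioned on $\Omega$ is spreading. If $\F$ is a local expander, it has a limit which is spreading.
\end{lem}

\begin{proof}
Take $V_n\subset F_n$ from Lemma \ref{dich}, or $V_n=F_n$ in the second case. Let $(\bF,\bV)$ be a limit of $(\one_{V_n})$, and put $2c=\P(e\in\bV)>0$. Almost surely every finite $E\subset\bV$ is joined to $\bV\setminus E$ by at least $\kappa|E|$ edges of the $S$-graph. In particular $\bV$ is empty or infinite.

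Let $Q$ be the walk on $\bV$ which moves to each neighbor with probability $1/(2|S|)$ and otherwise stays. It is symmetric and positive semidefinite. By the discrete Cheeger inequality \cite{Do}, $\|Q\|\le\rho$ for some $\rho<1$ depending only on $\kappa$ and $|S|$. Extend $Q$ by zero to $\bF$, and put
\[
P_\ell(g,h)=\E[Q^\ell(g,h)\mid\bF].
\]
This kernel is equivariant by \eqref{uni}. Conditional expectation preserves the first three properties in Definition \ref{spread}. The row sum at $e$ is $\P(e\in\bV\mid\bF)$. The event $\Omega=\{\P(e\in\bV\mid\I)\ge c\}$ has positive probability, and probability $1$ if $V_n=F_n$. Finiteness of $\bF$ is an event in $\I$ on which $\bV$ is empty, so $\bF$ is infinite on $\Omega$.
\end{proof}

\subsection{Allocations}
The next lemma is a standard exhaustion argument, which we include for completeness.

\begin{lem}\label{alloc}
Let $\bF$ be unimodular and almost surely infinite, and let $U$ be i.i.d.\ labels. Let $\bD\subset\bF$ be a factor of $(\bF,U)$, and let $M\in\N$ satisfy $\P(e\in\bD\mid\I)>1/M$ almost surely. Then there is a map $\bF\to\bD$, depending measurably and equivariantly on $(\bF,\bD)$, which is at most $M$-to-one.
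\end{lem}

\begin{proof}
We first check that every invariant event $\CE$ of $\omega=(\bF,U)$ lies in $\I$, up to a null set. Fix a symmetric probability vector $m$ on $G$ with full support. Let $D$ be the Markov chain on $\bF$ which from $g$ picks $h$ with probability $m(h)$, moves to $hg$ if $hg\in\bF$, and otherwise stays. It is symmetric and irreducible on an infinite set, so $\sum_gD^t(e,g)^2=D^{2t}(e,e)\to0$.

By \eqref{uni}, the operator $D\varphi(\omega)=\sum_gD(e,g)\varphi(g\omega)$ is a contraction of $L^2$ which commutes with $\E[\,\cdot\mid\bF]$. Suppose that $\varphi$ is bounded, involves finitely many of the labels $U_g$, and has $\E[\varphi\mid\bF]=0$. Given $\bF$, each $\varphi(g\omega)$ is correlated with boundedly many others, so $\|D^t\varphi\|_2\to0$. By density this holds for all $\varphi\in L^2$ with $\E[\varphi\mid\bF]=0$. The function $\one_\CE-\P(\CE\mid\bF)$ is of this kind and is fixed by $D$, so it vanishes.

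Now enumerate $G=\{h_1,h_2,\dots\}$. At step $i$, assign each still unassigned $g\in\bF$ to $h_ig$, provided that $h_ig$ lies in $\bD$ and has received fewer than $M$ points. A point receives at most one new point per step. Let $\CE$ be the invariant event that some point is never assigned. On $\CE$, every point of $\bD$ receives exactly $M$ points. So mass transport gives $\P(\CE)\ge M\,\P(\CE\cap\{e\in\bD\})$. Since $\CE\in\I$, the right side exceeds $\P(\CE)$ unless $\P(\CE)=0$.
\end{proof}

\subsection{Stretching randomness}
For $\bF=G$, with $G$ non-amenable, the next proposition is contained in Bowen's theorem \cite{Bo2} that all Bernoulli shifts over $G$ are factors of each other; see also Ball \cite{Ba}. We need it for random sets, and give a direct proof.

\begin{prop}\label{stretch}
Let $\bF$ be spreading, $N\ge2$ and $\delta>0$. There is a finite probability vector $p$, with rational entries and $H(p)<\delta$, with the following property. If $W$ is a family of i.i.d.\ labels on $\bF$ with law $p$, then some factor of $(\bF,W)$ is, given $\bF$, i.i.d.\ uniform on $\Z/N\Z$.
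\end{prop}

\begin{proof}
Let $S,c,\rho,P_\ell$ be as in Definition \ref{spread}. Fix $k\in\N$ with $6\log N/(ck)<\delta/2$. Let $\eps$ be the reciprocal of a large integer, and put
\[
M=\lceil5/(c\eps)\rceil,\qquad M'=2k/\eps.
\]
Let $\ell\ge1$ be the least integer with
\begin{equation}\label{ell}
4k\rho^\ell\le\tfrac12\qquad\text{and}\qquad2\sqrt{M'}\rho^\ell\le c/4,
\end{equation}
and let $J=\lceil2(|S|+1)^\ell/c\rceil$. Then $\log J=O(\log\frac1\eps)$ as $\eps\to0$.

\emph{The source.} The label $W(g)$ has two independent components. With probability $\eps/k$ the point $g$ is a \emph{hub}, and then it carries a uniform element $y(g)\in(\Z/N\Z)^M$. With probability $\eps$ it is a \emph{center}, and then it carries a uniform \emph{instruction} in $\{1,\dots,J\}$. The law $p$ of $W(g)$ is rational, and
\[
H(p)=H(\eps/k)+\frac{\eps M}k\log N+H(\eps)+\eps\log J.
\]
Since $\eps M\le6/c$, the second term is less than $\delta/2$. The other terms tend to $0$ with $\eps$. We fix $\eps$ so that $H(p)<\delta$.

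\emph{A graph on the hubs.} By Lemma \ref{alloc} there is an at most $M'$-to-one map $u$ from $\bF$ to the hubs, which depends only on $\bF$ and the set of hubs. Using a fixed ordering of $(S\cup\{e\})^\ell$, let the instruction of a center $g$ select the \emph{target} $t(g)=h$ with probability $\lfloor JP_\ell(g,h)\rfloor/J$. With the remaining probability $g$ has no target. Rounding lowers each row sum by at most $c/2$, so
\begin{equation}\label{target}
\P(e\text{ is a center with a target}\mid\I)\ge c\eps/2.
\end{equation}
For each center $g$ with a target, draw an edge between the hubs $u(g)$ and $u(t(g))$. Call $g$ \emph{good} if its edge lies on no cycle of the resulting multigraph. Loops and double edges count as cycles. The edges of good centers form a forest.

\emph{Many centers are good.} Condition on $\bF$ and the set of hubs. Let $\Pi$ be the operator taking a function $\phi$ on the hubs to the function $\phi\circ u$ on $\bF$. In the $\ell^2$ norms, $\|\Pi\|\le\sqrt{M'}$. The expected number of edges between two distinct hubs $v,v'$ is at most $\Gamma(v,v')$, where
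\[
\Gamma=2\eps\,\Pi^*P_\ell\Pi,\qquad\|\Gamma\|\le2\eps M'\rho^\ell=4k\rho^\ell\le\tfrac12.
\]
Suppose that $e$ is a center with target $h$, and is not good. Then $u(h)$ is joined to $u(e)$ by a simple path of some length $j\ge0$ which avoids the edge of $e$. Distinct edges come from distinct centers, whose labels are independent. Hence the probability that $e$ is a center with a target, but is not good, is at most
\[
\eps\sum_hP_\ell(e,h)\sum_{j\ge0}\Gamma^j(u(h),u(e))
=\eps\sum_{j\ge0}\bigl\langle\Pi^*P_\ell\one_{\{e\}},\Gamma^j\one_{\{u(e)\}}\bigr\rangle
\le2\eps\sqrt{M'}\rho^\ell.
\]
By \eqref{ell} this is at most $c\eps/4$. So \eqref{target} gives $\P(e\text{ is good}\mid\I)\ge c\eps/4>1/M$.

\emph{The output.} By Lemma \ref{alloc}, assign the points of $\bF$ to good centers, at most $M$ to each. So far the values $y$ have not been used. For a good center $g$ put
\[
Y(g)=y(u(g))-y(u(t(g)))\in(\Z/N\Z)^M.
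\]
Condition on everything except the values $y$. A nonempty finite set of edges of a forest has a leaf, and the value of $y$ there enters just one of the corresponding vectors $Y(g)$. By induction, the $Y(g)$ are independent and uniform. Give the $j$th point assigned to $g$ the $j$th coordinate of $Y(g)$. This is the required factor.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{fail}]
Pass to a subsequence converging to the set $\bF$ of Lemma \ref{kern}. If $\F$ is a local expander, let $\Omega$ be the whole probability space.

Let $p_0$ be the uniform vector on $\Lambda$. Suppose that a rational vector $p_k$ has been defined. It is an image of the uniform distribution on some $\Z/N\Z$. So Proposition \ref{stretch} gives a rational vector $p_{k+1}$ with $H(p_{k+1})<1/(k+1)$, together with a factor map which, on $\Omega$, turns i.i.d.\ labels with law $p_{k+1}$ into i.i.d.\ labels with law $p_k$.

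Given $k$, let $W_k$ be i.i.d.\ labels on $\bF$ with law $p_k$. On $\Omega$, obtain $W_{k-1},\dots,W_0$ from $W_k$ by these factor maps. Outside $\Omega$, let them be independent i.i.d.\ families with laws $p_{k-1},\dots,p_0$. Put $\bA=\{g\in\bF:W_0(g)=0\}$ on $\Omega$, and $\bA=\emptyset$ outside $\Omega$. Then:
\begin{itemize}
\item the law of $(\bF,\bA,W_0,\dots,W_j)$ is the same for all $k\ge j$;
\item each $W_j$ is i.i.d.\ with law $p_j$, given $\bF$;
\item $\one_\bA(e)$ is a function of $(\bF,W_j)$, for every $j$.
\end{itemize}
By Lemma \ref{real} and a diagonal argument, there are labelings $a,w^0,w^1,\dots$ such that $(a,w^0,\dots,w^j)$ converges to $(\bF,\bA,W_0,\dots,W_j)$ for every $j$.

The labeling $w^0$ is normal by Lemma \ref{loc}. To see that $a$ is deterministic, fix $\eps>0$ and choose $j$ with $H(p_j)<\eps$. With probability greater than $1-\eps$, $\one_\bA(e)$ equals a function of the $K$-view of $W_j$, for some finite $K$. So $z_n=w_n^j$ satisfies Definition \ref{det} for large $n$.

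Glue $w^0$ and $a$, along a subsequence $\F'$, into $x\in\Lambda^G$ and $A\subset G$. The set $A$ has density $\P(\Omega)/|\Lambda|>0$, and $x$ vanishes on $A$ apart from a set of density zero. We remove that set from $A$. If $\P(\Omega)=1$, then $A$ differs from $\{x=0\}$ by a set of density zero, and we replace it by $\{x=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
(a)$\Rightarrow$(b) is part of Theorem \ref{main}.

(b)$\Rightarrow$(c): A normal set $A$ has density $\frac12$, and $\one_A$ is not simply normal along $A$. So $A$ does not preserve simple normality, and by (b) it is not deterministic.

(c)$\Rightarrow$(a): If $G$ is not exact, it contains a local expander by Theorem \ref{ula}. A local expander is not hyperfinite. Theorem \ref{fail} with $\Lambda=\{0,1\}$ gives a deterministic set $A$ with $\one_A=1-x$, which is normal.
\end{proof}

We have not described the normality-preserving sets when $\F$ is not hyperfinite. In particular, the set in Theorem \ref{fail} is not claimed to satisfy (4), and we leave the following open.

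\begin{que}
Does condition \textup{(4)} of Theorem \ref{main} imply condition \textup{(3)} for every averaging sequence in every countable group?
\end{que}

\section{Balls in non-amenable groups, and examples}\label{sballs}

Let $G$ be non-amenable and generated by a finite symmetric set $B_1\ni e$. Let $\B=(B_n)$, where $B_n=B_1^n$ is the ball of radius $n$. By F\o lner's criterion there is $\gamma>1$ with $|B_{n+1}|\ge\gamma|B_n|$ for all $n$. Thus
\begin{equation}\label{growth}
|B_{n-m}|\le\gamma^{-m}|B_n|\qquad\text{and}\qquad|B_{n+m}|\le|B_m||B_n|.
\end{equation}
Here the theorem takes its classical form.

\begin{thm}\label{balls}
Let $G$ be finitely generated, non-amenable and exact.

\textup{(i)} An element $x\in\Lambda^G$ is $\B$-normal if and only if $\frac1{|B_n|}\sum_{g\in B_n}\delta_{gx}\to\lambda$.

\textup{(ii)} For a set $A$ of positive lower $\B$-density, the following are equivalent:
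\begin{enumerate}
\item[(a)] $A$ is $\B$-deterministic;
\item[(b)] $\frac1{|A\cap B_n|}\sum_{g\in A\cap B_n}\delta_{gx}\to\lambda$ for every $\B$-normal $x\in\Lambda^G$;
\item[(c)] every $\B$-normal $x\in\Lambda^G$ is simply $\B$-normal along $A$.
\end{enumerate}
\end{thm}

\begin{proof}
For each fixed $j\ge0$, the labeling $\one_{B_{n-j}}$ of $B_n$ is deterministic. Indeed, for $m\ge j$ we have $g\in B_{n-j}$ exactly when $B_{m-j}g$ meets $B_{n-m}$. By \eqref{growth}, the labeling $\one_{B_{n-m}}$ has small entropy when $m$ is large.

\emph{Step 1: \textup{(a)} implies \textup{(b)}.} Let $f$ be an $L$-test with $L\subset B_j$. The labeling $\one_{A\cap B_n}$ of $B_{n+j}$ is deterministic, and $B_n\subset(B_{n+j})_L$. By Proposition \ref{indep} and \eqref{growth}, $\sum_{g\in A\cap B_n}f(gx)=o(|B_n|)$. This proves (b). Taking $A=G$ gives the ``only if'' part of (i). Clearly (b) implies (c).

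\emph{Step 2: \textup{(c)} implies \textup{(a)}.} Suppose that $A$ is not deterministic. Propositions \ref{zero} and \ref{couple} give a subsequence $(n_k)$ and a normal labeling $(x_k)$ of $(B_{n_k})$ for which the limit in Proposition \ref{couple} is some $\beta>0$. Fix $J$ with $\gamma^{-J}<\beta/2$. We may assume that the gaps $n_{k+1}-n_k$ exceed $J$ and tend to infinity. Let $x=x_k$ on the annulus $R_k=B_{n_k}\setminus B_{n_k-J}$, and let $x$ be i.i.d.\ uniform outside these annuli. By the choice of $J$, no outcome $x$ is simply normal along $A$. We show that $x$ is almost surely $\B$-normal.

Regard $\Lambda$ as a cyclic group, and let $f$ be a nontrivial character of $\Lambda^L$. It suffices to prove that $\sum_{g\in(B_n)_L}f(gx)=o(|B_n|)$ almost surely. This sum has variance $O(|B_n|)$, and $\sum1/|B_n|<\infty$, so we need only bound its expectation. Let $L'\subset L$ be the set of coordinates on which $f$ depends. After translating $L$ we may assume that $e\in L'$. We have $\E f(gx)=0$ unless $L'g\subset\bigcup_kR_k$.

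Let $k$ be the largest index with $n_k-J<n$, and put $j=n-n_k$. The points $g$ for which $L'g$ meets an earlier annulus number $O(|B_{n_{k-1}}|)=o(|B_n|)$. What remains is the sum of $f(gx_k)$ over those $g$ with $Lg\subset B_n$ and $L'g\subset R_k$. For $j\ge0$ it has at most $\gamma^{-j}|B_n|$ terms, so we may treat $j>-J$ as fixed. Since $B_n=B_{j+J}B_{n_k-J}$, the indicator of the range of summation is a local function of the labeling $\one_{B_{n_k-J}}$ of $B_{n_k}$. So it is deterministic. Proposition \ref{indep}, applied to the real and imaginary parts of $f$, shows that the sum is $o(|B_n|)$.

\emph{Step 3: the ``if'' part of \textup{(i)}.} Assume that the averages converge to $\lambda$. Fix an $L$-test $f$ and $\eps\in(0,1)$. Let $m$ be large, with $L\subset B_m$, and put $S=B_{3m}\setminus\{e\}$. For a finite set $T$ which is connected in the $S$-graph, let
\[
Y_T(x)=\sum_{g\in(B_mT)_L}f(gx).
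\]
Call $T$ \emph{atypical} for $x$ if $|Y_T(x)|>\eps|B_mT|+Cm|T|$, where $C$ is a constant. By \eqref{hoef} with $\theta=2\eps/|L|^2$, the set of $x$ for which this happens has $\lambda$-measure at most $2\exp(-\theta Cm|T|)$. There are at most $|S|^{2t}\le|B_1|^{6mt}$ connected sets of size $t$ containing $e$. So we can choose $C$, independently of $m$, such that
\begin{equation}\label{atyp}
\lambda\{x:e\text{ lies in a set atypical for }x\}\le\eps/|B_m|.
\end{equation}
Now fix $m$ with $Cm\gamma^{-m}\le\eps$. Use hyperfiniteness, with $\delta=\eps/(2|B_m|)$, to partition $B_{n-m}$ into connected tiles of size at most $r$. The sets $B_mT$, over all tiles $T$, have union $B_n$.

Call a pair $(T,g)$ with $g\in B_mT$ \emph{exceptional} if $g\in B_mu$ for some $u\in T$ having a neighbor in another tile. There are at most $\eps|B_n|$ exceptional pairs. For any other pair, every point of $B_{n-m}\cap B_{2m}g$ lies in $T$. Hence $T$ is the only tile with $g\in B_mT$, and $Lg\subset B_n$ if and only if $Lg\subset B_mT$. Therefore
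\[
\sum_T|B_mT|\le2|B_n|\qquad\text{and}\qquad\Bigl|\sum_{g\in(B_n)_L}f(gx)-\sum_TY_T(x)\Bigr|\le2\eps|B_n|.
\]
The tiles which are not atypical contribute at most $2\eps|B_n|+Cm|B_{n-m}|\le3\eps|B_n|$ to $\sum_T|Y_T(x)|$. Restricted to sets of size at most $r$, the event in \eqref{atyp} is clopen. By our assumption on $x$, atypical tiles therefore cover at most $(\eps/|B_m|+o(1))|B_{n-m}|$ points. Since $|Y_T|\le|B_m||T|$, they contribute at most $(\eps+o(1))|B_n|$. Altogether
\[
\Bigl|\sum_{g\in(B_n)_L}f(gx)\Bigr|\le(6\eps+o(1))|B_n|,
\]
and $x$ is $\B$-normal.
\end{proof}

We finish with a source of examples. Let $\mathbf C_A(m)$ be the number of different blocks $(g\one_A)|_{B_m}$, $g\in G$.

\begin{prop}\label{compl}
If $\liminf_m\gamma^{-m}\log\mathbf C_A(m)=0$, then $A$ is $\B$-deterministic.
\end{prop}

\begin{proof}
Label each $u\in B_{n-m}$ by the block $(u\one_A)|_{B_m}$, and leave the other points of $B_n$ blank. For large $m$ this labeling has entropy at most $H(\gamma^{-m})+\gamma^{-m}\log\mathbf C_A(m)$. For $g\in B_n$ the set $B_mg$ contains a labeled point, whose label shows whether $g\in A$.
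\end{proof}

\begin{exam}
In a free group of rank $r\ge2$ with the standard generators, we can take $\gamma=2r-1$, and $|B_m|$ is comparable to $\gamma^m$. So every set of subexponential complexity, meaning $\log\mathbf C_A(m)=o(|B_m|)$, preserves normality along balls.
\end{exam}

\begin{exam}
Let $G$ be as in Theorem \ref{balls}, and let $\phi$ be a homomorphism from $G$ onto a group of subexponential growth, such as $\Z^d$. Let $A=\phi^{-1}(D)$, where $D$ is arbitrary. Then $\mathbf C_A(m)\le2^{|\phi(B_m)|}$, so $A$ preserves normality along balls. This is so even when $D$ is a normal subset of $\Z$, which does not preserve normality in $\Z$.
\end{exam}

\begin{thebibliography}{BNSWW}

\bibitem[Ad]{Ad} S. Adams, \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology 33 (1994).

\bibitem[AL]{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007).

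\bibitem[Ba]{Ba} K. Ball, \emph{Factors of independent and identically distributed processes with non-amenable group actions}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem[BD]{BD} V. Bergelson and T. Downarowicz, \emph{On preservation of normality and determinism under arithmetic operations}, arXiv:2506.12929.

\bibitem[BDV]{BDV} V. Bergelson, T. Downarowicz and J. Vandehey, \emph{Deterministic functions on amenable semigroups and a generalization of the Kamae--Weiss theorem on normality preservation}, J. Anal. Math. 148 (2022).

\bibitem[Bo1]{Bo1} L. Bowen, \emph{Zero entropy is generic}, Entropy 18 (2016); arXiv:1603.02621.

\bibitem[Bo2]{Bo2} L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. 29 (2019).

\bibitem[BN]{BN} L. Bowen and A. Nevo, \emph{Geometric covering arguments and ergodic theorems for free groups}, Enseign. Math. 59 (2013).

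\bibitem[BNSWW]{BNSWW} J. Brodzki, G. Niblo, J. \v Spakula, R. Willett and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013).

\bibitem[BO]{BO} N. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[Do]{Do} J. Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem[Dow]{Dow} T. Downarowicz, \emph{Lifting generic points II}, arXiv:2612.05116.

\bibitem[DW]{DW} T. Downarowicz and B. Weiss, \emph{Lifting generic points}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem[El1]{El1} G. Elek, \emph{The combinatorial cost}, Enseign. Math. 53 (2007).

\bibitem[El2]{El2} G. Elek, \emph{Uniform local amenability implies Property A}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967).

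\bibitem[GL]{GL} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009).

\bibitem[Gr]{Gr} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003).

\bibitem[GHW]{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005).

\bibitem[Ka]{Ka} T. Kamae, \emph{Subsequences of normal sequences}, Israel J. Math. 16 (1973).

\bibitem[Ki]{Ki} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975).

\bibitem[Ma]{Ma} C. Manai, \emph{On normality preserving operations}, arXiv:2609.24665.

\bibitem[NP]{NP} A. Nevo and F. Pogorzelski, \emph{The Shannon--McMillan--Breiman theorem beyond amenable groups}, Illinois J. Math. 65 (2021).

\bibitem[OW]{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Anal. Math. 48 (1987).

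\bibitem[Os]{Os} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. 225 (2020).

\bibitem[Oz]{Oz} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

\bibitem[PS]{PS} I. Pak and T. Smirnova-Nagnibeda, \emph{On non-uniqueness of percolation on nonamenable Cayley graphs}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

\bibitem[Ra]{Ra} G. Rauzy, \emph{Nombres normaux et processus d\'eterministes}, Acta Arith. 29 (1976).

\bibitem[Se]{Se} B. Seward, \emph{Weak containment and Rokhlin entropy}, arXiv:1602.06680.

\bibitem[Wa]{Wa} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\bibitem[We]{We} B. Weiss, \emph{Normal sequences as collectives}, Proc. Symp. on Topological Dynamics and Ergodic Theory, University of Kentucky, 1971.

\end{thebibliography}

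\end{document}
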